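\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\DD}{\mathbf{DD}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sF}{\mathsf{F}}
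\newcommand{\hA}{\hat{A}}
\newcommand{\tA}{\widetilde{\hat{A}}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\reg}{\mathtt{reg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\title{Leaf spaces, algebraic $K$-theory, and the multiplicative character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke attached a $\C/\Z$-valued invariant to a closed spin manifold with a stably framed foliation and a partially flat vector bundle. For product foliations he expressed it through a regulator on algebraic $K$-theory. We prove such a formula for all real foliations, using the algebraic $K$-theory of the leaf space, and we show that its range of dimensions is optimal for every foliation.

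If the leaf space is a closed manifold $X$, we also identify the regulator analytically. For every $p>\dim(X)$, its pairing with a $p$-summable Fredholm module is the Connes--Karoubi multiplicative character. This implies a conjecture of Bunke. For the proof we compute the torsion subgroup of $K_p(C^\infty(X))$ and the image of $K_p(C^\infty(X))$ in topological $K$-theory.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the invariant
$$\rho(M,\cF,\nabla^I,s)\in\C/\Z$$
defined by Bunke \cite{B1}. Here $M$ is a closed spin manifold of odd dimension, $\cF$ is a real foliation of dimension $p$ and codimension $q$ with a stable framing $s$, and $\nabla^I$ is a flat partial connection along $\cF$ on a complex vector bundle $V$. The definition involves auxiliary connections. They do not affect the result if
\begin{equation}\label{range}
p>q\ .
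\end{equation}

The main theorem of \cite{B1} concerns a product $M=P\times X$, foliated by the copies of a stably framed manifold $P$. Under the condition \eqref{range} it states that
\begin{equation}\label{old}
\rho(M,\cF,\nabla^I,s)=\pi^o_!\big(\reg_X(f_!^{o_s}[V,\nabla^I]^{\alg})\big)\ .
\end{equation}
In this formula $f_!^{o_s}$ integrates over $P$ with values in $K_p(C^\infty(X))$, the map
$$\reg_X:K_p(C^\infty(X))\to\ku\C/\Z^{-p-1}(X)$$
is a regulator, and $\pi_!^o$ integrates over the spin manifold $X$. The product hypothesis excludes all foliations with holonomy or with a non-compact leaf.

We remove this hypothesis. The manifold $X$ is replaced by an \'etale stack $\cX$. We define groups $K_p(\cX)$ by gluing the algebraic $K$-theory of smooth functions on transversals, and similarly Hodge-filtered $K$-theory groups $ku_p^{\fl}(\cX)$. They are related by a regulator $\reg_{\cX}:K_p(\cX)\to ku^{\fl}_p(\cX)$. We also construct an integration along the leaves $f_!^s$ with values in $K_p(\cX)$.

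\begin{theorem}\label{main}
Let $\cX$ be a $q$-dimensional \'etale stack with a spin structure, and let $p>q$ with $p+q$ odd. There is a homomorphism $\pi_!^o:ku_p^{\fl}(\cX)\to\C/\Z$ with the following property. Let $M$ be a closed $(p+q)$-manifold, $f:M\to\cX$ a submersion, and $s$ a stable framing of $\cF:=\ker(df)$. Give $M$ the induced spin structure. Then for every bundle with flat partial connection $(V,\nabla^I)$ we have
$$\rho(M,\cF,\nabla^I,s)=\pi_!^o\big(\reg_{\cX}(f_!^s[V,\nabla^I]^{\alg})\big)\ .$$
\end{theorem}

Every closed spin manifold with a stably framed foliation arises in this way (Example \ref{monodromy}). For a product the theorem reduces to \eqref{old} (Example \ref{product}). The range is optimal: if $p<q$ and $V\neq0$, then $\rho$ takes every value in $\C/\Z$ as the auxiliary connection varies (Proposition \ref{sharp}).

The main point is the construction of $\pi_!^o$. A leaf space usually carries neither a metric nor a connection, so the integration of differential $K$-theory is not available on it. We replace finite pieces of $\cX$ by open foliated manifolds and integrate there, using Bott connections.

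\bigskip

If the leaf space is a closed manifold, then the right-hand side of the formula has an analytic meaning. A $p$-summable Fredholm module $\sF$ of parity $p-1$ over $C^\infty(X)$ has a $K$-homology class $[\sF]$. It also has a multiplicative character $\delta_{\sF}:K_p(C^\infty(X))\to\C/\Z$, defined by Connes and Karoubi \cite{CK}. We fix its sign in Section \ref{secCK}.

\begin{theorem}\label{index}
Let $X$ be a closed manifold and $p>\dim(X)$. For every such $\sF$ and every $x\in K_p(C^\infty(X))$ we have
$$\delta_{\sF}(x)=\langle\reg_X(x),[\sF]\rangle\ .$$
\end{theorem}

For Dirac operators with $\dim(X)=p-1$ odd, this equality was conjectured in \cite{B2}, with a differently constructed regulator $\sigma_p$ in place of $\reg_X$. It was proved there for topologically trivial $x$. Other related results are Kaad's calculation on products of exponentials \cite{Kaad} and the case of the circle, for which see \cite{HK}. Whether $\sigma_p=\reg_X$ was left open in \cite[Sec.~6.5]{B1}. We prove that this is so and deduce the conjecture.

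The extension beyond topologically trivial classes rests on the next result.

\begin{theorem}\label{torsion}
Let $X$ be a closed manifold and $p>\dim(X)$.
\begin{enumerate}
\item The regulator maps the torsion subgroup of $K_p(C^\infty(X))$ isomorphically onto $\ku\Q/\Z^{-p-1}(X)$.
\item The image of $K_p(C^\infty(X))$ in $\ku^{-p}(X)$ is the torsion subgroup. Every element of $K_p(C^\infty(X))$ is the sum of a torsion class and a topologically trivial class.
\end{enumerate}
\end{theorem}

For a point this is a theorem of Suslin \cite{Su}. In general it shows that topologically non-trivial classes exist above the dimension, which answers questions in \cite[Sec.~1]{B2} and \cite[Sec.~7]{B1}.

\bigskip

Section \ref{secbasic} fixes notation and treats compact supports. Section \ref{secleaf} constructs $K_p(\cX)$ and $f_!^s$, and Section \ref{secint} proves Theorem \ref{main}. Theorems \ref{torsion} and \ref{index} are proved in Sections \ref{sector} and \ref{secmult}. Section \ref{seccomp} compares the two regulators.

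\section{Basic notions}\label{secbasic}

\subsection{The regulator}

We recall the sheaves of spectra of \cite[Secs.~6, 7]{B1}. Throughout we use that equivalences of sheaves on a manifold are detected on stalks.

\bigskip

All foliations are real. A manifold without a specified foliation is foliated by points. The exception is a parameter manifold written as a first factor, as in $[0,1]\times N$, $\R^l\times N$ or $P\times X$. Such a factor is tangent to the leaves. A sheaf $\bE$ on the site of foliated manifolds is homotopy invariant if $\bE(N)\to\bE([0,1]\times N)$ is always an equivalence.

Let $F^i\Omega(N)$ be the $i$-th power of the ideal of complex-valued forms which vanish on the leaves, with $F^i\Omega=\Omega$ for $i\le0$. It is zero if $i$ exceeds the codimension. Put
$$DD^-:=\prod_{i\in\Z}F^i\Omega[2i]\ ,\qquad DD^{\per}:=\prod_{i\in\Z}\Omega[2i]\ .$$
Bold letters denote the associated sheaves of spectra, and $\sigma^{\ge\ell}$ is the naive truncation. Let $\Vect^{\fl}$ be the stack of vector bundles with flat partial connection. Let $\Vect^{\nabla}$ be the stack of bundles with connection, and $\Vect^{\fl,\nabla}$ the substack where the connection is flat along the leaves. We write $\cK$ for the connective $K$-theory of a symmetric monoidal category and $L$ for sheafification, and we set
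$$\bK:=L\cK(\Vect^{\fl})\ .$$
An object $(V,\nabla^I)$ over $N$ defines a class $[V,\nabla^I]^{\alg}\in\pi_0\bK(N)$.

\begin{lem}
The sheaf $\bK$ is homotopy invariant.
\end{lem}
\begin{proof}
Parallel transport gives $\Vect^{\fl}(W)\simeq\Vect^{\fl}(J\times W)$ for every interval $J$. Hence $\pr^{-1}(\bK_{|N})\to\bK_{|[0,1]\times N}$ is an equivalence on stalks. By proper base change and the contractibility of $[0,1]$, the functor $\pr^{-1}$ does not change global sections.
\end{proof}

So the additional homotopification in the definition of $\bK$ in \cite[Sec.~7]{B1} can be omitted, as was expected there. Chern character forms give the left square below, and by \cite[Sec.~7]{B1} its homotopification is the right square:
\begin{equation}\label{squares}
\vcenter{\xymatrix{L\cK(\Vect^{\fl,\nabla})\ar[r]\ar[d]&\sigma^{\ge0}\DD^-\ar[d]\\ L\cK(\Vect^\nabla)\ar[r]&\sigma^{\ge0}\DD^{\per}}}
\qquad\quad
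\vcenter{\xymatrix{\bK\ar[r]^-{\omega^-}\ar[d]&\DD^-\ar[d]\\ \underline{\ku}\ar[r]^-{\ch}&\DD^{\per}}}
\end{equation}
The right square defines a map of homotopy invariant sheaves
$$\reg:\bK\to\ku^{\fl}:=\underline{\ku}\times_{\DD^{\per}}\DD^-\ .$$
Its target is a version of Karoubi's multiplicative $K$-theory \cite{Kar}.

For a manifold $X$ and $p>\dim(X)$ the complex $DD^-(X)$ vanishes in degrees $\le-p$. The natural map $\Sigma^{-1}\underline{\ku\C/\Z}\to\ku^{\fl}$ therefore induces an isomorphism
\begin{equation}\label{flatiso}
\ku\C/\Z^{-p-1}(X)\cong\pi_p\ku^{\fl}(X)\ .
\end{equation}
Under this isomorphism $\reg$ induces $\reg_X$.

\subsection{Compact supports}

Let $\bE$ be a homotopy invariant sheaf, and let $N$ have leaves of dimension $k$. For compact $Z\subseteq N$ let $\bE_Z(N)$ be the fibre of $\bE(N)\to\bE(N\setminus Z)$. We put
$$\bE_c(N):=\colim_Z\bE_Z(N)\ ,\qquad\bE_!(N):=\Sigma^k\bE_c(N)\ .$$
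Extension by zero makes these spectra covariant for open embeddings. On the open subsets of $N$ they form cosheaves \cite[Sec.~5.5.5]{HA}.

\begin{lem}\label{cosheaf}
\begin{enumerate}
\item Let $b\mapsto N_b$ be a functor from a small category $\cB$ to the open subsets of $N$. Assume that for every $x\in N$ the full subcategory $\{b\mid x\in N_b\}$ has a contractible nerve. Then $\colim_{\cB}\bE_!(N_b)\simeq\bE_!(N)$. This applies in particular to a basis of the topology.
\item There is a natural suspension equivalence $\bE_!(\R^l\times N)\simeq\bE_!(N)$. If $D\subseteq\R^l$ is open and contractible, then $\bE_!(D\times N)\to\bE_!(\R^l\times N)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
A cosheaf extends to a colimit-preserving functor on sheaves of spaces. The assumption in 1.\ says that $\colim_{\cB}N_b\to N$ is an equivalence on stalks. This proves 1.

The complement of $[a,b]\times Z$ in $\R\times N$ is the union of $(\R\setminus[a,b])\times N$ and $\R\times(N\setminus Z)$. By descent and homotopy invariance, $\bE_{[a,b]\times Z}(\R\times N)$ is the fibre of the diagonal $\bE_Z(N)\to\bE_Z(N)^2$, which is $\Sigma^{-1}\bE_Z(N)$. The same holds for any open interval in place of $\R$. This gives 2.\ for products of open intervals. For general $D$ apply 1.\ to the poset of such products contained in $D$. Its nerve has the homotopy type of $D$.
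\end{proof}

\begin{lem}\label{ring}
For a manifold $U$ and $i\ge0$ we have $\pi_i\bK_c(U)\cong K_i(C_c^\infty(U))$.
\end{lem}
\begin{proof}
Let $\mathbb K$ be non-connective $K$-theory. For compact $Z\subseteq U$ let $A_Z$ be the ring of germs of smooth functions along $Z$. Cut-off functions show that $A_{Z_1\cup Z_2}\to A_{Z_1}$ and $A_{Z_2}\to A_{Z_1\cap Z_2}$ are surjective, that their kernels are isomorphic, and that these kernels have local units. By excision \cite{SW}, the functor $Z\mapsto\mathbb K(A_Z)$ has the Mayer--Vietoris property. Moreover $\mathbb K(A_Z)$ is the colimit of its values on the compact neighbourhoods of $Z$. By \cite[Sec.~7.3.4]{HTT} there is thus a sheaf $\mathbb K_U$ whose sections along $Z$ are $\mathbb K(A_Z)$.

For relatively compact open $O\subseteq U$, excision identifies the fibre of $\mathbb K(A_{\bar O})\to\mathbb K(A_{\bar O\setminus O})$ with $\mathbb K(C_c^\infty(O))$. Hence the compactly supported sections of $\mathbb K_U$ are $\mathbb K(C_c^\infty(U))$.

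The natural map $\bK_{|U}\to\mathbb K_U$ is the connective cover on stalks. So its cofibre has homotopy only in negative degrees, and the same is true for the compactly supported sections of the cofibre.
\end{proof}

\subsection{Differential $K$-theory and the invariant}\label{secdiff}

We recall the properties of integration that we need, see \cite{HS}, \cite[Sec.~4]{B3} and \cite[Sec.~3]{B1}.

\bigskip

Let $\widehat{KU}{}^\ell_c(N)$ be $\pi_{-\ell}$ of the compactly supported sections of $\underline{\mathbf{KU}}\times_{\DD^{\per}}\sigma^{\ge\ell}\DD^{\per}$. It has a curvature map $R$ to $DD_c^{\per}(N)^\ell$ and receives a map $a$ from $DD_c^{\per}(N)^{\ell-1}$.

Let $N$ be spin, and let $\nabla^T$ be a connection on its stable tangent bundle. A Riemannian metric gives a differential orientation $\hat o$. The corrected orientation $\hat o-\tA(\nabla^{LC},\nabla^T)$, where the tilde denotes transgression, is independent of the metric. If $\dim(N)-\ell$ is odd, it defines an integration
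$$\int_{N,\nabla^T}:\widehat{KU}{}_c^\ell(N)\to\C/\Z\ .$$
One embeds $N$ in a euclidean space, multiplies by the differential Thom class of the normal bundle, extends by zero, and desuspends. This requires only compact supports. It commutes with extension by zero and with desuspension from $\R\times N$ to $N$, which on forms is integration over $\R$. We choose the sign in Lemma \ref{cosheaf}.2 accordingly. On flat classes one obtains the topological integration. Furthermore,
\begin{align}
\int_{N,\nabla^T}a(\omega)&=\Big[\int_N\hA(\nabla^T)\wedge\omega\Big]\ ,\label{inta}\\
\int_{N,\nabla_1^T}\hat x-\int_{N,\nabla_0^T}\hat x&=\Big[\int_N\tA(\nabla^T_1,\nabla^T_0)\wedge R(\hat x)\Big]\ .\label{intb}
\end{align}

Now let $N$ have a foliation $\cF$ with a stable framing $s$. Choose a splitting $TN\cong\cF\oplus\cF^\perp$ and a Bott connection on $\cF^\perp$. We call the sum of the trivial connection given by $s$ and this Bott connection \emph{adapted}. The curvature of an adapted connection lies in $F^1$. If $\nabla^T_0$ and $\nabla_1^T$ are adapted to homotopic framings, we therefore have
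\begin{equation}\label{bott}
\hA(\nabla_0^T)\in DD^-(N)^0\ ,\qquad\tA(\nabla_1^T,\nabla_0^T)\in DD^-(N)^{-1}
\end{equation}
for a suitable representative of the transgression. For the second assertion, interpolate all data over $[0,1]\times N$ and note that integration over $[0,1]$ preserves the filtration.

The definition of the invariant in \cite[Sec.~4.1]{B1} reads
\begin{equation}\label{rho}
\rho(M,\cF,\nabla^I,s)=\int_{M,\nabla^T}[V,\nabla]\ ,
\end{equation}
where $\nabla^T$ is adapted and $\nabla$ is a connection extending $\nabla^I$. We will also use the relation $[V,\nabla_1]-[V,\nabla_0]=a(\widetilde{\ch}(\nabla_1,\nabla_0))$.

\section{Algebraic $K$-theory of leaf spaces}\label{secleaf}

\subsection{Definition and examples}

An \'etale stack $\cX$ of dimension $q$ is a stack presented by an \'etale Lie groupoid of dimension $q$. The manifold of arrows need not be Hausdorff. A spin structure on $\cX$ is an equivariant spin structure on the manifold of objects. Here spin structures are double covers of oriented frame bundles, so no metric is involved.

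We form the following category $\Emb(\cX)$. Its objects are the \'etale maps $u:U\to\cX$ from manifolds. A morphism is an open embedding $h:U\to U'$ together with an isomorphism $u'h\cong u$.

\begin{ddd}
For a homotopy invariant sheaf $\bE$ we put
$$\bE_!(\cX):=\colim_{U\in\Emb(\cX)}\bE_c(U)\ .$$
We define $K_p(\cX):=\pi_p\bK_!(\cX)$ and $ku_p^{\fl}(\cX):=\pi_p\ku^{\fl}_!(\cX)$. The map between these groups induced by $\reg$ is denoted by $\reg_{\cX}$.
\end{ddd}

This follows the pattern of the homology of leaf spaces of Crainic and Moerdijk \cite{CM}. By Lemma \ref{ring}, the coefficients in non-negative degrees are the algebraic $K$-groups of the rings $C_c^\infty(U)$.

\begin{lem}\label{basis}
Let $\cC\subseteq\Emb(\cX)$ be a full subcategory. Assume that for every $U\in\Emb(\cX)$ the images of the morphisms from objects of $\cC$ form a basis of $U$. Then $\colim_{\cC}\bE_c\simeq\bE_!(\cX)$.
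\end{lem}
\begin{proof}
The category $\cC/U$ is equivalent to the poset of these images. By Lemma \ref{cosheaf}.1, the functor $\bE_c$ on $\Emb(\cX)$ is the left Kan extension of its restriction to $\cC$.
\end{proof}

\begin{ex}\label{exmfd}
If $\cX=X$ is a closed manifold, take for $\cC$ its open subsets. We get $\bE_!(\cX)\simeq\bE(X)$, and so $K_p(\cX)\cong K_p(C^\infty(X))$ for $p\ge0$.

If a discrete group $\Gamma$ acts on a closed connected manifold $X$ and $\cX=[X/\Gamma]$, take the connected open subsets of $X$. The object $X$, with its endomorphisms $\Gamma$, is cofinal among them. So $\bK_!(\cX)$ is the homotopy orbit spectrum $\bK(X)_{h\Gamma}$. This is the relevant leaf space for flat bundles with fibre $X$.
\end{ex}

\begin{ex}\label{monodromy}
Let $M$ be spin and let $\cF$ be any stably framed foliation. Then $\cF^\perp$ inherits a spin structure. Linear holonomy along a leafwise path lifts to this spin structure, and the lift depends only on the leafwise homotopy class of the path. Thus the monodromy groupoid, restricted to a complete transversal, presents a spin \'etale stack $\cX$. The canonical submersion $f:M\to\cX$ has $\ker(df)=\cF$ and induces the given spin structure on $M$. One may use the holonomy groupoid instead whenever its action lifts in this way.
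\end{ex}

\subsection{Integration along the leaves}\label{secleafint}

We define $f_!^s$ by a Pontrjagin--Thom construction. It is modelled on the topological index of Connes and Skandalis \cite{CS}.

\bigskip

Let $f:N\to\cX$ be a submersion, and foliate $N$ by $\ker(df)$. Suppose first that we have a map $e:N\to\R^k$ which is a local diffeomorphism on every leaf. A \emph{box} consists of a product of open intervals $D\subseteq\R^k$, a non-empty object $u:U\to\cX$ of $\Emb(\cX)$, an open embedding $\phi:D\times U\to N$ with $e\phi=\pr_D$, and an isomorphism $f\phi\cong u\circ\pr_U$. A morphism of boxes is an inclusion $D\subseteq D'$ together with a morphism $U\to U'$ of $\Emb(\cX)$, compatible with these data. Let $\cB$ be the category of boxes.

Since $(e,f)$ is \'etale, the images of boxes form a basis of $N$. Suppose that the image of one box is contained in that of another. Then $\phi'^{-1}\phi$ is foliated and preserves the first coordinate. Since $D$ is connected, it has the form $(r,t)\mapsto(r,h(t))$ for an open embedding $h$. The resulting isomorphism $u'h\circ\pr_U\cong u\circ\pr_U$ is independent of $r$, because the source map of an \'etale groupoid has discrete fibres. Hence there is exactly one morphism between the two boxes, and $\cB$ is equivalent to a basis of $N$. By Lemma \ref{cosheaf} we can define
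\begin{equation}\label{ef}
(e,f)_!:\ \bE_!(N)\xleftarrow{\ \simeq\ }\colim_{\cB}\bE_!(D\times U)\longrightarrow\colim_{\Emb(\cX)}\bE_!(\R^k\times U)\simeq\bE_!(\cX)\ .
\end{equation}

This map is compatible with inclusions of open subsets of $N$. It does not change if $(N,e)$ is replaced by $(\R\times N,\mathrm{id}\times e)$, as one sees from the boxes $\R\times D\times U$. These two properties imply that it does not change under a homotopy $e_t$ through maps of the same kind. Indeed, make $e_t$ constant for $t\le0$ and for $t\ge1$, and restrict the map $(t,y)\mapsto(t,e_t(y))$ to $(-\infty,0)\times N$ and to $(1,\infty)\times N$.

Now let $M$ be closed, let $f:M\to\cX$ be a submersion with leaves of dimension $p$, and let $s$ be a stable framing of $\cF$. For large $k$ choose a map $\iota:M\to\R^k$ which immerses the leaves. Choose a bundle map $\nu:\underline{\R}^{k-p}\to\underline{\R}^k$ such that $\nu\oplus d\iota:\underline{\R}^{k-p}\oplus\cF\to\underline{\R}^k$ is an isomorphism homotopic to $s$. For a small open cube $D_0\subseteq\R^{k-p}$ around zero, the map
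$$e:N:=D_0\times M\to\R^k\ ,\qquad e(v,x):=\iota(x)+\nu_x(v)$$
is a local diffeomorphism on leaves. The framing $de$ of the leaves of $N$ is homotopic to the product framing.

\begin{ddd}
Integration along the leaves is the composition
$$f_!^s:\ \pi_0\bE(M)=\pi_p\bE_!(M)\cong\pi_p\bE_!(N)\xrightarrow{(e,f\circ\pr_M)_!}\pi_p\bE_!(\cX)\ .$$
\end{ddd}

Any two choices of $(\iota,\nu)$ become homotopic after increasing $k$. So $f_!^s$ is independent of the choices. It is natural in $\bE$, and in particular it commutes with $\reg$.

\section{Integration over the leaf space}\label{secint}

Until Section \ref{secspecial} we fix $p>q$ with $p+q$ odd, and we write $\bE:=\ku^{\fl}$.

\subsection{Open foliated manifolds}

We first integrate over a single foliated manifold whose leaves may have any dimension. This is the only step which uses the inequality $p>q$.

\bigskip

Let $\cN_k$ be the category of foliated manifolds of codimension $q$ and leaf dimension $k$, equipped with a stable framing of $\cF$ and a spin structure on $\cF^\perp$. Morphisms are open embeddings which preserve foliations and framings, together with isomorphisms of spin structures. Every object is a spin manifold.

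\begin{lem}\label{single}
There are homomorphisms $\lambda_N:\pi_p\bE_!(N)\to\C/\Z$ for all $k\ge0$ and $N\in\cN_k$ with the following properties.
\begin{enumerate}
\item They are compatible with morphisms and with suspension, and they are invariant under homotopies of the framing.
\item For closed $M\in\cN_p$ we have $\lambda_M(\reg[V,\nabla^I]^{\alg})=\rho(M,\cF,\nabla^I,s)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\ell:=k-p$ and $\hat\bE^\ell:=\underline{\ku}\times_{\DD^{\per}}\sigma^{\ge\ell}\DD^-$. The cofibre of $\hat\bE^\ell\to\bE$ is given by the part of $DD^-$ in degrees $<\ell$. So we have an exact sequence
$$DD_c^-(N)^{\ell-1}\xrightarrow{\ a\ }\pi_{-\ell}\hat\bE^\ell_c(N)\longrightarrow\pi_p\bE_!(N)\longrightarrow0\ .$$
Lift $x\in\pi_p\bE_!(N)$ to the middle group, and let $\hat x\in\widehat{KU}{}^\ell_c(N)$ be the image of the lift. Then $R(\hat x)\in DD_c^-(N)^\ell$. We choose an adapted connection and define
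$$\lambda_N(x):=\int_{N,\nabla^T}\hat x\ .$$

Suppose that we change the lift, change the adapted connection, or deform the framing. By \eqref{inta}, \eqref{intb} and \eqref{bott}, the result changes by the integral of an element of $DD_c^-(N)^{\ell-1}$. The top degree part of such an element lies in $F^i\Omega^{k+q}(N)$, where
$$2i=k+q-\ell+1=p+q+1>2q\ .$$
This space is zero. So $\lambda_N$ is well defined and invariant under homotopies of the framing.

Extension by zero takes lifts to lifts. So does desuspension, because integration over $\R$ preserves the filtration and maps $\sigma^{\ge\ell+1}$ to $\sigma^{\ge\ell}$. Hence 1.\ follows from Section \ref{secdiff}.

By the left square in \eqref{squares}, a pair $(V,\nabla)$ defines an element of $\pi_0\hat\bE^0(M)$. It lifts $\reg[V,\nabla^I]^{\alg}$ and maps to $[V,\nabla]$. So 2.\ is \eqref{rho}.
\end{proof}

A permutation of the framing vectors multiplies $\lambda_N$ by its sign. A permutation of the coordinates of $\R^l$ has the same effect on the suspension equivalence. The order of the suspension coordinates is therefore irrelevant in what follows.

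\subsection{Diagrams}

We extend the integration to homotopy colimits. This is not formal, since a class in a homotopy colimit need not come from any one of its terms.

\bigskip

For a small category $\cC$ and a functor $W:\cC\to\cN_k$ we write $\bE_!(W):=\colim_{c}\bE_!(W_c)$. A \emph{map of diagrams} $W\to W'$ is a functor $g:\cC\to\cC'$ together with a natural transformation $W\Rightarrow W'g$.

\begin{prop}\label{diagrams}
There are homomorphisms $\lambda_W:\pi_p\bE_!(W)\to\C/\Z$ for all diagrams $W$ which are compatible with maps of diagrams and with suspension. For a diagram consisting of one object $N$ we have $\lambda_W=\lambda_N$.
\end{prop}
\begin{proof}
\emph{Step 1: a parameter space.} Let $J$ be a finite poset. Let $D\subseteq\R^J$ be the open set of all $r$ such that $\{i\mid r_i\ge0\}$ is a chain and some $r_i$ is positive. Put
$$\alpha(r):=\max\{i\mid r_i>0\}\ ,\qquad D_j:=\{r\in D\mid\alpha(r)\ge j\}\ .$$
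The set $D_j$ is the union of the open sets $O_i:=\{r\in D\mid r_i>0\}$ for $i\ge j$. An intersection $\bigcap_{i\in S}O_i$ is non-empty exactly if $S$ is a chain. It is then star-shaped about the point with coordinates $1$ on $S$ and $-1$ elsewhere. By the nerve theorem, $D_j$ has the homotopy type of the poset $J_{\ge j}$. So $D_j$ is contractible.

\emph{Step 2: a manifold which realizes the colimit.} For $W:J\to\cN_k$ consider the set
$$|W|:=\{(r,w)\mid r\in D,\ w\in W_{\alpha(r)}\}\ .$$
The embeddings $W_j\to W_{\alpha(r)}$ give injections $\kappa_j:D_j\times W_j\to|W|$, which we use as charts. Suppose that $(r,w)$ lies in the images of $\kappa_i$ and $\kappa_j$, and put $m:=\alpha(r)$. Over the neighbourhood $D_m$ of $r$, both charts factor through $\kappa_m$ by the open embeddings $W_i\to W_m\leftarrow W_j$. Hence the overlaps are open, and the transition maps preserve all structures.

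Two points with different $r$ are separated by the projection to $D$. Two points with the same $r$ lie in the chart $\kappa_{\alpha(r)}$. Thus $|W|$ is a Hausdorff manifold, and it is an object of $\cN_{k+\#J}$.

Let $\Tw(J)$ be the poset of pairs $i\le j$, where $(i,j)\le(i',j')$ means $i\le i'\le j'\le j$. Its nerve is a subdivision of the nerve of $J$. We claim that the following maps are equivalences:
\begin{equation}\label{realize}
\bE_!(|W|)\leftarrow\colim_{\Tw(J)}\bE_!(D_j\times W_i)\to\colim_{\Tw(J)}\bE_!(\R^J\times W_i)\to\bE_!(W)\ .
\end{equation}
For $(r,w)\in|W|$ let $J_w$ be the poset of those $i\le\alpha(r)$ for which $w$ is in the image of $W_i$. It has the greatest element $\alpha(r)$. The pairs $(i,j)$ with $(r,w)\in\kappa_i(D_j\times W_i)$ form the contractible poset $\Tw(J_w)$. So the first map is an equivalence by Lemma \ref{cosheaf}.1. The second is one by Step 1 and Lemma \ref{cosheaf}.2. The third is induced by suspension and by the functor $(i,j)\mapsto i$. This functor is cofinal, since its comma posets are the contractible posets $\Tw(J_{\ge i})$.

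We define $\lambda_W$ by transporting $\lambda_{|W|}$ along \eqref{realize}. If $J$ is a point, then $|W|=(0,\infty)\times N$, and so $\lambda_W=\lambda_N$. Compatibility with suspension follows from $|\R\times W|\cong\R\times|W|$.

\emph{Step 3: maps of posets.} Let $J\subseteq J'$ be a full subposet of a finite poset, and let $W=W'_{|J}$. Then $(-\infty,0)^{J'\setminus J}\times|W|$ is an open subset of $|W'|$. Multiplication by $(-\infty,0)^{J'\setminus J}$, followed by inclusion, maps the zigzag \eqref{realize} for $W$ to that for $W'$. By Lemma \ref{single}.1, $\lambda_{W'}$ restricts to $\lambda_W$.

Every poset is the filtered union of its finite full subposets. So we obtain $\lambda_W$ for all posets, compatibly with full inclusions.

Now let $W\to W'$ be any map of diagrams over $g:J\to J'$. Order $J\sqcup J'$ by adding the relations $j<j'$ for $g(j)\le j'$. The two diagrams and the natural transformation define a diagram $W''$ on this poset. Both $J$ and $J'$ are full subposets, and $\bE_!(W)\to\bE_!(W'')$ is homotopic to the composition through $\bE_!(W')$. This proves compatibility with $W\to W'$.

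\emph{Step 4: arbitrary categories.} For $W:\cC\to\cN_k$ choose a cofinal functor $\epsilon:S\to\cC$ from a poset \cite[Sec.~4.2.3]{HTT}, and put $\lambda_W:=\lambda_{W\epsilon}$.

Let $g:J\to\cC$ be any functor from a poset. The comma category $T$ of triples $(j,t,g(j)\to\epsilon(t))$ is a poset, and its projection to $J$ is cofinal. Indeed, the part of $T$ over $J_{\ge j}$ deforms onto the fibre over $j$, and this fibre is contractible because $\epsilon$ is cofinal. The diagram $Wg\circ\pr_J$ on $T$ maps to both $Wg$ and $W\epsilon$. By Step 3, $\lambda_W$ therefore restricts to $\lambda_{Wg}$.

It follows that $\lambda_W$ is independent of $\epsilon$. The required compatibilities reduce to the case of posets by precomposing with a cofinal functor.
\end{proof}

\begin{rem}
The description of classifying spaces of foliations by categories of embeddings goes back to Segal \cite{Se}. The manifold $|W|$ is a finite-dimensional smooth version of the universal foliated space over such a classifying space.
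\end{rem}

\subsection{Proof of Theorem \ref{main}}

The spin structure on $\cX$ turns $U\mapsto U$ into a diagram $W_{\cX}:\Emb(\cX)\to\cN_0$. We define
$$\pi_!^o:=\lambda_{W_{\cX}}:ku_p^{\fl}(\cX)\to\C/\Z\ .$$
Choose $N=D_0\times M$ and $e$ as in Section \ref{secleafint}, and frame the leaves of $N$ by $de$. The boxes form a diagram in $\cN_k$. The two arrows in \eqref{ef} are induced by maps from this diagram to $N$ and to $\R^k\times W_{\cX}$. Proposition \ref{diagrams} gives
$$\pi_!^o\circ(e,f\circ\pr_M)_!=\lambda_N\ .$$
By Lemma \ref{single}.1, $\lambda_N$ corresponds to $\lambda_M$ under suspension. So $\pi_!^o\circ f_!^s=\lambda_M$. Since $f_!^s$ commutes with the regulator, Lemma \ref{single}.2 yields
$$\pi_!^o\big(\reg_{\cX}(f_!^s[V,\nabla^I]^{\alg})\big)=\lambda_M(\reg[V,\nabla^I]^{\alg})=\rho(M,\cF,\nabla^I,s)\ .$$
This proves the theorem.\qed

\subsection{Special cases and the range of dimensions}\label{secspecial}

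\begin{ex}\label{product}
Let $\cX=X$ be a closed spin manifold. By Example \ref{exmfd} and \eqref{flatiso}, the map $\reg_{\cX}$ is $\reg_X$. The map $\pi_!^o=\lambda_X$ is the topological integration, since we can use flat lifts. So \eqref{old} holds for every fibre bundle $M\to X$ with closed fibres of dimension $p$ and stably framed vertical bundle.

If $M=P\times X$ and $s$ comes from $P$, take $\iota$ from an embedding of $P$. Then $(e,f)$ embeds $N$ as an open subset of $\R^k\times X$. Hence $f_!^s$ is suspension, followed by extension by zero and desuspension. This is the Pontrjagin--Thom map $f_!^{o_s}$ of \cite{B1}.
\end{ex}

\begin{ex}
Let $\dim(M)=3$ and $\cF=\ker(\kappa)$ with $d\kappa=\kappa\wedge\omega$. For $t\in\C$ let $x_t\in\pi_0\bK(M)$ be the class of the trivial line bundle with the partial connection induced by $d+t\omega$. Theorem \ref{main} and \eqref{inta} give
$$\pi_!^o\big(\reg_{\cX}(f_!^s(x_t-x_0))\big)=\Big[-\frac{t^2}{8\pi^2}\int_M\omega\wedge d\omega\Big]\ .$$
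So the classes $f_!^s(x_t)\in K_2(\cX)$ determine the Godbillon--Vey number.
\end{ex}

Since $p+q$ is odd, the only case not covered by \eqref{range} is $p<q$.

\begin{prop}\label{sharp}
If $p<q$ and $V\neq0$, then the right-hand side of \eqref{rho} takes every value in $\C/\Z$ as $\nabla$ runs through the extensions of $\nabla^I$.
\end{prop}
\begin{proof}
Write $\dim(M)=2m-1$, so that $m\le q$. Near a point where $V$ is non-zero choose coordinates $x_1,\dots,x_{m-1},y_1,\dots,y_m$ such that the $y_i$ are constant along the leaves. Let $a_m\ge0$ be a non-zero bump function in this chart. For $i<m$ let $a_i$ have compact support in the chart and agree with $x_i$ near the support of $a_m$. Put $\gamma:=\sum_ia_i\,dy_i$. Integration by parts gives
$$\int_M\gamma\wedge(d\gamma)^{m-1}=\pm\,m!\int a_m\,dx\,dy\neq0\ .$$
The connections $\nabla+t\gamma$ for $t\in\C$ all extend $\nabla^I$. By \eqref{inta}, replacing $\nabla$ by $\nabla+t\gamma$ changes \eqref{rho} by the class of
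$$\sum_{n=1}^m\frac1{n!}\Big(\frac{-t}{2\pi i}\Big)^n\int_M\hA(\nabla^T)\wedge\ch(\nabla)\wedge\gamma\wedge(d\gamma)^{n-1}\ .$$
This is a polynomial in $t$ of degree exactly $m\ge1$. It therefore takes all complex values.
\end{proof}

\begin{rem}
The group $K_p(\cX)$ is a homology group of the kind which occurs as the domain of an assembly map. We do not prove that $\rho$ factors through the algebraic $K$-theory of the convolution algebra of a groupoid presenting $\cX$. Outside the case where $\cX$ is a manifold we leave this question open.
\end{rem}

\section{Torsion classes}\label{sector}

In this section we prove Theorem \ref{torsion}. From now on $X$ is a closed manifold, $A:=C^\infty(X)$, and $p>\dim(X)$. The image of a class $x$ in topological $K$-theory is written $x^{\tp}$.

\bigskip

The following comparison is due to Fischer \cite{Fi} for continuous functions. The smooth case was observed by Rosenberg \cite{Ro}. We include the short proof.

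\begin{lem}\label{rigid}
The map $K_{p+1}(A;\Q/\Z)\to\ku\Q/\Z^{-p-1}(X)$ is an isomorphism.
\end{lem}
\begin{proof}
The ring of germs of smooth functions at a point is local with residue field $\C$. It is henselian by the implicit function theorem. By Gabber \cite{Ga} it has the same $K$-theory modulo $n$ as $\C$, and by Suslin \cite{Su} the latter is $\ku$ modulo $n$. Thus $\bK\to\underline{\ku}$ is an equivalence modulo $n$ on stalks, hence on sections over $X$. Now apply Lemma \ref{ring} and take the colimit over $n$.
\end{proof}

Let $\beta:K_{p+1}(A;\Q/\Z)\to K_p(A)$ be the Bockstein map. Its image is the torsion subgroup. Since $\Q/\Z$ is a direct summand of $\C/\Z$, we can regard $\ku\Q/\Z^{*}(X)$ as a subgroup of $\ku\C/\Z^{*}(X)$.

\begin{lem}\label{regtor}
For $z\in K_{p+1}(A;\Q/\Z)$ we have $\reg_X(\beta z)=z^{\tp}$.
\end{lem}
\begin{proof}
For a spectrum $\mathbf T$ let $\mathbf T_{\mathrm{tor}}=\Sigma^{-1}\mathbf T\Q/\Z$ be the fibre of $\mathbf T\to\mathbf T\Q$. The Bockstein map is induced by the natural transformation $\mathbf T_{\mathrm{tor}}\to\mathbf T$. The maps
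$$\Sigma^{-1}\underline{\ku\C/\Z}(X)\to\ku^{\fl}(X)\to\underline{\ku}(X)$$
have rational fibres, so they become equivalences under $(-)_{\mathrm{tor}}$. By naturality, $\reg_X(\beta z)$ is the image of $z^{\tp}$ under
$$\underline{\ku}(X)_{\mathrm{tor}}\simeq\big(\Sigma^{-1}\underline{\ku\C/\Z}(X)\big)_{\mathrm{tor}}\to\Sigma^{-1}\underline{\ku\C/\Z}(X)\ .$$
This is a map over $\underline{\ku}(X)$. Such a map is unique, because all maps from a torsion spectrum to a rational spectrum are trivial. So it is the map induced by $\Q/\Z\subseteq\C/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The first assertion follows from the two lemmas. For $x\in K_p(A)$ the class $x^{\tp}$ is the Bockstein of $\reg_X(x)$. So it is torsion, as noted in \cite[Sec.~7]{B1}. Conversely, every torsion class in $\ku^{-p}(X)$ is the Bockstein of a class with coefficients in $\Q/\Z$. By Lemma \ref{rigid} it equals $(\beta z)^{\tp}$ for some $z$. Applying this to $x^{\tp}$, we find $z$ such that $x-\beta z$ is topologically trivial.
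\end{proof}

\begin{ex}
We have $\ku^{-4}(\R P^3)\cong\Z\oplus\Z/2$. So $K_4(C^\infty(\R P^3))$ contains a topologically non-trivial class. The problem at the end of \cite{B1} asks whether the map to topological $K$-theory vanishes in degrees above the codimension. The answer is negative, already for the foliation by points.
\end{ex}

\section{The multiplicative character}\label{secmult}

\subsection{The construction of Connes and Karoubi}\label{secCK}

We recall the definition from \cite{CK} and evaluate it on torsion classes. A recent account of the relative Chern character is \cite[Sec.~3]{DT}.

\bigskip

Let $B$ be $A$ or a unital Banach algebra. The fibre of the map from algebraic to topological $K$-theory gives an exact sequence
$$K_{p+1}^{\tp}(B)\xrightarrow{\ v\ }K_p^{\rel}(B)\xrightarrow{\ \partial\ }K_p(B)\longrightarrow K_p^{\tp}(B)\ .$$
We have $K_p^{\rel}(B)=\pi_p(\cR(B)^+)$, where $\cR(B)$ is the homotopy fibre of $BGL(B)^{\mathrm{discrete}}\to BGL(B)$. Its simplices are the smooth maps $g:\Delta^n\to GL(B)$ modulo right translation. The relative Chern character
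$$\ch^{\rel}:K_p^{\rel}(B)\to HC_{p-1}(B)$$
takes values in continuous cyclic homology. Up to a non-zero constant, it is the Hurewicz map followed by
\begin{equation}\label{chrel}
g\mapsto\int_{\Delta^p}\Tr\,\theta^{\otimes p}\in B^{\hat\otimes p}\ ,\qquad\theta:=-dg\,g^{-1}\ .
\end{equation}
The composition $\ch^{\rel}\circ v$ is a non-zero multiple of the Chern character of topological $K$-theory.

By a $p$-summable Fredholm module $\sF$ of parity $p-1$ we mean a $*$-representation of $C(X)$ on a separable Hilbert space, with a selfadjoint involution whose commutators with smooth functions lie in the Schatten class $\mathcal L^p$. It is graded if $p$ is odd. Such a module is classified by a continuous homomorphism $b_{\sF}:A\to\cM$ to a Banach algebra $\cM=\cM_{p-1}$ which depends only on $p$.

One has $K_p^{\tp}(\cM)=0$, and the Fredholm index is an isomorphism $\ind:K_{p+1}^{\tp}(\cM)\to\Z$. The universal index cocycle, suitably normalized, is a linear form $\tau$ on $HC_{p-1}(\cM)$ with $\tau\circ\ch^{\rel}\circ v=\pm\ind$. The multiplicative character is $\delta_{\sF}:=\delta\circ b_{\sF,*}$, where
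$$\delta:K_p(\cM)\to\C/\Z\ ,\qquad\delta(\partial w):=[\tau(\ch^{\rel}(w))]\ .$$

All signs $\pm$ in this subsection depend only on $p$ and on conventions.

\begin{lem}\label{chase}
Assume that $z\in K_{p+1}(B;\Q/\Z)$ and $y\in K^{\tp}_{p+1}(B)\otimes\Q$ have the same image in $K_{p+1}^{\tp}(B;\Q/\Z)$. Then there is $w\in K_p^{\rel}(B)$ such that $\partial w=\beta z$ and such that $w\otimes1=\pm v(y)$ in $K_p^{\rel}(B)\otimes\Q$.
\end{lem}
\begin{proof}
Let $\mathbf R\to\mathbf A\to\mathbf T$ be the fibre sequence of relative, algebraic and topological $K$-theory spectra of $B$. Then $\mathbf R$ is also the fibre of
$$\mathbf A\Q\to\mathbf A\Q/\Z\times_{\mathbf T\Q/\Z}\mathbf T\Q\ .$$
Lift $(z,y)$ to $\pi_{p+1}$ of this pull-back, and let $w$ be the boundary of the lift. The two projections map this fibre sequence to $\mathbf A\to\mathbf A\Q\to\mathbf A\Q/\Z$ and to $\mathbf R\Q\to\mathbf A\Q\to\mathbf T\Q$. This gives the two equalities.
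\end{proof}

For $B=\cM$ every $z$ admits such a $y$, since $K_p^{\tp}(\cM)=0$. Hence
$$\delta(\beta z)=\pm[\tau(\ch^{\rel}(v(y)))]=\pm\ind(z^{\tp})\in\Q/\Z\ .$$
For a finite complex $Y$, the slant product with $[\sF]$ sends a $K$-theory class of $Y\times X$ to the index of the associated family of Fredholm operators over $Y$. Taking Moore spaces for $Y$, we see that $\ind\circ b_{\sF,*}=\pm\langle-,[\sF]\rangle$ with coefficients in $\Q/\Z$. We fix the sign of $\tau$, once for each $p$, such that
\begin{equation}\label{deltator}
\delta_{\sF}(\beta z)=\langle z^{\tp},[\sF]\rangle\qquad\text{for all }z\in K_{p+1}(A;\Q/\Z)\ .
\end{equation}

\subsection{Topologically trivial classes}

We show that on relative $K$-theory the regulator is a linear function of the relative Chern character. We will not need to know which linear function it is. For Beilinson's regulator a comparison of this kind is due to Tamme \cite{Ta}.

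\begin{lem}\label{linear}
There is a $\C$-linear map $\Phi:HC_{p-1}(A)\to\ku\C^{-p-1}(X)$ such that for every $w\in K_p^{\rel}(A)$ the class $\reg_X(\partial w)$ is the image of $\Phi(\ch^{\rel}(w))$.
\end{lem}
\begin{proof}
The plus construction does not change framed bordism. So $w:S^p\to\cR(A)^+$ is bordant to a map $P\to\cR(A)$ from a closed stably framed $p$-manifold. This map classifies a bundle with flat partial connection on $P\times X$, together with a trivialization of the underlying bundle which we may take to be smooth. Thus $\nabla^I=d_P+\theta$, where $\theta\in\Omega^1(P,\mathrm{Mat}_n(A))$ and $d_P\theta+\theta^2=0$.

By \eqref{chrel}, the class $\ch^{\rel}(w)$ is represented by a fixed non-zero multiple of the cyclically invariant chain
$$z(\theta):=\int_P\Tr\,\theta^{\otimes p}\ .$$
Furthermore $\partial w=f_!^{o_s}([V,\nabla^I]^{\alg}-n)$, compare \cite[Sec.~6.1]{B1}. By \cite[Sec.~6.6]{B1}, the regulator of this class is the differential integral over $P$ of
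$$[V,d+\theta]-[V,d]=a(\widetilde{\ch}(d+\theta,d))\ .$$
So it is $a(\int_P\Tr\,\mathrm{cs}(\theta))$, where
$$\mathrm{cs}(\theta):=-\frac1{2\pi i}\int_0^1\theta\,\exp\Big(-\frac{t\,d_X\theta+(t^2-t)\theta^2}{2\pi i}\Big)\,dt\ .$$

We now use Quillen's algebra cochains \cite{Q}. The continuous multilinear maps from $A$ to $\Omega(X)$ form a differential graded algebra, with the bar differential and $d_X$. The inclusion $\vartheta:A\to\Omega^0(X)$ satisfies the Maurer--Cartan equation for the bar differential. Cyclic symmetrization is a trace on this algebra, and it takes the bar differential to the Hochschild differential $b$.

Let $\phi_m$ be the cyclic symmetrization of the part of $\mathrm{cs}(\vartheta)$ with $m$ arguments. The transgression formula says that $b\phi_{m-1}\pm d_X\phi_m$ is a multiple of the symmetrization of $(d_X\vartheta)^m$. This cochain takes values in $m$-forms, so it vanishes for $m=p$ and for $m=p+1$. Hence $\phi_p$ sends cyclic cycles to closed forms and cyclic boundaries to exact forms. It induces a linear map
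$$HC_{p-1}(A)\to H^{-p-1}(DD^{\per}(X))=\ku\C^{-p-1}(X)\ .$$
Finally, $\int_P\Tr\,\mathrm{cs}(\theta)$ equals $\frac1p\phi_p(z(\theta))$, up to Koszul signs which depend only on $p$ and on the degree of the form. Absorbing these constants gives $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{index}}

Consider the difference
$$\Delta:=\delta_{\sF}-\langle\reg_X(-),[\sF]\rangle:K_p(A)\to\C/\Z\ .$$
By Lemma \ref{regtor} and \eqref{deltator} it vanishes on torsion classes. By Lemma \ref{linear} and the naturality of $\ch^{\rel}$, there is a $\C$-linear form $\mu$ on $HC_{p-1}(A)$ with
$$\Delta(\partial w)=[\mu(\ch^{\rel}(w))]\qquad\text{for all }w\in K_p^{\rel}(A)\ .$$

Let $y\in K_{p+1}^{\tp}(A)\otimes\Q$. By Lemma \ref{rigid} its reduction modulo $\Z$ is $z^{\tp}$ for some $z$. Choosing $w$ as in Lemma \ref{chase}, we get
$$0=\Delta(\beta z)=\Delta(\partial w)=\pm[\mu(\ch^{\rel}(v(y)))]\ .$$
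So $\mu\circ\ch^{\rel}\circ v$ maps a rational vector space to $\Z$, and is therefore zero.

Since $p-1\ge\dim(X)$, Connes' calculation \cite{Co} gives
$$HC_{p-1}(A)\cong\bigoplus_{i\ge0}H^{p-1-2i}(X;\C)\ .$$
This space is spanned by Chern characters of topological $K$-theory classes. Hence $\mu=0$, and $\Delta$ vanishes on topologically trivial classes. By Theorem \ref{torsion}.2 it vanishes identically.\qed

\bigskip

The Dirac operator of a closed spin manifold $X$ defines a Fredholm module $\sF_X$ which represents the fundamental class. It is $p$-summable for every $p>\dim(X)$. Theorem \ref{index} and Example \ref{product} thus give the following formula.

\begin{kor}
If in Theorem \ref{main} the leaf space is a closed spin manifold $X$, then
$$\rho(M,\cF,\nabla^I,s)=\delta_{\sF_X}\big(f_!^s[V,\nabla^I]^{\alg}\big)\ .$$
\end{kor}

\section{Comparison of the regulators}\label{seccomp}

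We show that $\reg_X$ is the map $\sigma_p$ of \cite{B2} and deduce the conjecture stated there. In this section all sheaves are restricted to manifolds foliated by points, so that $F^j\Omega=\Omega^{\ge j}$.

\bigskip

For a commutative $\C$-algebra $B$, the Goodwillie--Jones Chern character and the map from cyclic chains to forms give a natural map from the $K$-theory spectrum of $B$ to $\prod_j\Omega^{\ge j}_{B/\C}[2j]$. Applied to smooth functions it yields $\omega^{\mathrm{gj}}:\bK\to\DD^-$.

On manifolds, $\bK\to\underline{\ku}$ is the universal map to a sheaf which is invariant under all smooth homotopies \cite[Sec.~6]{BNV}, and $\DD^{\per}$ is such a sheaf. So any map $\bK\to\DD^-$ extends, in an essentially unique way, to a square like the right one in \eqref{squares}. For $\omega^{\mathrm{gj}}$ the lower map is again the Chern character \cite[Lemma~2.27]{B2}. The map $\sigma_p$ is obtained from this square in the same way as $\reg_X$ is obtained from \eqref{squares}.

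\begin{prop}\label{compare}
The maps of sheaves of spectra $\omega^{\mathrm{gj}}$ and $\omega^-$ are homotopic. Consequently $\sigma_p=\reg_X$.
\end{prop}
\begin{proof}
We treat each factor $\Omega^{\ge j}[2j]$ separately. Let $G$ be a real Lie group with nerve $G^\bullet$. The $i$-th homotopy group of the space of maps from the stack $BG$ to this factor is $H^{2j-i}(G^\bullet,\Omega^{\ge j})$.

By Bott's theorem \cite{Bo}, \cite{BSS}, the cohomology of $\Omega^b(G^\bullet)$ in the simplicial direction vanishes in degrees $<b$. In degree $b$ it is the space $\mathrm{Inv}^b(G)$ of invariant complex-valued polynomials of degree $b$ on the real Lie algebra. So the mapping space is discrete, and $H^{2j}(G^\bullet,\Omega^{\ge j})$ injects into $\mathrm{Inv}^j(G)$.

Over $G^m$ the universal bundle has $m+1$ trivializations, with flat connections $\nabla_0,\dots,\nabla_m$. Let $R_m$ be the curvature of $\sum_it_i\nabla_i$ on $\Delta^m\times G^m$. For $Q\in\mathrm{Inv}^j(G)$ the Bott--Shulman cocycle
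$$\mathrm{cw}(Q):=\sum_{m\le j}\int_{\Delta^m}Q(R_m)$$
lies in $\Omega^{\ge j}(G^\bullet)$ and represents the Chern--Weil class of $Q$. Its component in $\Omega^j(G^j)$ is a non-zero multiple of $Q(\nabla_1-\nabla_0,\dots,\nabla_j-\nabla_0)$, which corresponds to $Q$ under Bott's isomorphism. Hence
$$\mathrm{cw}:\mathrm{Inv}^j(G)\to H^{2j}(G^\bullet,\Omega^{\ge j})$$
is an isomorphism.

By the universal properties of group completion and sheafification, a map from $\bK$ is a map of commutative monoids from the stack $\coprod_nBGL_n(\C)$. All cartesian powers of this stack are unions of stacks $BG$, so all the relevant mapping spaces are discrete. It therefore suffices to compare the classes defined by the two maps in $H^{2j}(G^\bullet,\Omega^{\ge j})$ for $G=GL_n(\C)$.

We first consider $\omega^-$. On a manifold $U$ it is obtained by realizing the Chern character forms on the simplicial category $\Vect^{\fl,\nabla}(\Delta^\bullet\times U)$. Here the realization of $\DD^-(\Delta^\bullet\times U)$ is identified with $\DD^-(U)$ by integration over simplices. The connections $\sum_it_i\nabla_i$ give a simplicial lift of the nerve of $C^\infty(U,G)$ to this category, natural in $U$. So the class of $\omega^-$ is $\mathrm{cw}(Q_0)$ with
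$$Q_0(\xi)=\frac1{j!}\Tr\Big(\frac{-\xi}{2\pi i}\Big)^j\ .$$

Write the class of $\omega^{\mathrm{gj}}$ as $\mathrm{cw}(Q_1)$. The universal bundle is defined over the rings of regular functions on the varieties $G^m$. By naturality this class is represented by algebraic forms. The simplicial differential preserves the type of a form, and Bott's isomorphism takes polynomials of bidegree $(a,b)$ in $(\xi,\bar\xi)$ to forms of type $(a,b)$. Hence $Q_1$ is holomorphic.

Both $Q_0$ and $Q_1$ have the $j$-th component of the Chern character as their Chern--Weil class. So they agree on $\mathfrak u(n)$. Since both are holomorphic, they are equal.
\end{proof}

\begin{kor}[{the conjecture of \cite[Sec.~1]{B2}}]
Let $X$ be a closed manifold of odd dimension $d$ with a generalized Dirac operator $D$. Let $r_D$ be the pairing with its $K$-homology class, and let $b_D$ classify its Fredholm module. Then, with the conventions of \cite{B2},
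$$\delta\circ b_{D,*}=r_D\circ\sigma_{d+1}:K_{d+1}(C^\infty(X))\to\C/\Z\ .$$
\end{kor}
\begin{proof}
By Theorem \ref{index} and Proposition \ref{compare}, the two sides agree up to a sign which depends only on $d$ and reflects the conventions. To determine it, take the spin Dirac operator on $S^d$. Since $\ku^{-d-1}(S^d)$ is torsion-free, all classes are topologically trivial by Theorem \ref{torsion}.2. For such classes the equality is proved in \cite{B2}. By Theorem \ref{torsion}.1 the common value runs through all of $\Q/\Z$. So the sign is $+1$.
\end{proof}

\end{document}
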